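\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TL}{\mathbb T_L}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Nearly parallel vortex filaments]
{A short proof of the motion law for nearly parallel vortex filaments
in the Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jerrard and Smets proved that nearly parallel vortex filaments of the
three-dimensional Gross--Pitaevskii equation follow the Klein--Majda--Damodaran
system in the limit of small cores. We give a shorter proof of their theorem,
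under the same hypotheses. It rests on one Gr\"onwall inequality at fixed core
size, and needs neither compactness in time nor the $\Gamma$-convergence theory
of nearly parallel filaments.
\end{abstract}

\maketitle

\section{Introduction}

A thin vortex filament is moved by its own curvature and by the flow that other
filaments induce. Klein, Majda and Damodaran \cite{KMD} identified a regime of
nearly parallel filaments in which the two effects have the same size, and they
derived formally from the Euler equation a system of Schr\"odinger equations that
describes it. That system has since been studied in its own right; see for
instance \cite{KPV,BM}.

Jerrard and Smets \cite{JS} gave a rigorous derivation of the system, with equal
circulations, from the Gross--Pitaevskii equation
\begin{equation}\label{gp}
 i\partial_t u_\ep-\Delta u_\ep+\frac1{\ep^2}(|u_\ep|^2-1)u_\ep=0
 \qquad\text{in }\Omega=\omega\times\TL,
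\end{equation}
with Neumann conditions on $\partial\omega\times\TL$. Here $\omega\subset\R^2$ is
a smooth bounded open set containing $0$, and $\TL=\R/L\Z$. As in \cite{JS},
solutions are continuous in time with values in $H^1(\Omega,\C)$ and conserve the
energy. The purpose of this paper is to give a simpler proof of their result.

\subsection{Statement of main result}

For $b\in\C^n$ let $\W(b)=-\sum_{k\ne l}\log|b_k-b_l|$, the sum being over
ordered pairs. The filament system for $f=(f_1,\dots,f_n)$ is
\begin{equation}\label{kmd}
 i\partial_t f=\partial_{zz}f-\nabla\W(f),\qquad
 \nabla_k\W(b)=-2\sum_{l\ne k}\frac{b_k-b_l}{|b_k-b_l|^2}.
\end{equation}
Its Hamiltonian and the separation of the filaments are
\[
 G_0(f)=\pi\int_0^L\Big(\frac12|f'|^2+\W(f)\Big)dz,\qquad
 \rho_f=\inf_{z,\,k\ne l}|f_k(z)-f_l(z)|.
\]
Points of $\Omega$ are written $(x,z)$. Put $\Lambda=|\log\ep|$ and
$h=\Lambda^{-1/2}$. The planar energy and the horizontal Jacobian
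are\footnote{These are the standard normalizations, used in \cite{CJ} and in the
proofs of \cite{JS}. The corresponding displays in the introduction of the first
arXiv version of \cite{JS} contain misprints. Our references to numbered
statements of \cite{JS} are to that version.}
\[
 E_\ep(w;O)=\int_O\Big(\frac12|\nabla_xw|^2+\frac{(|w|^2-1)^2}{4\ep^2}\Big)dx,
 \qquad J_xw=\det\nabla_xw .
\]
Let $H(\cdot,a)$ be harmonic in $\omega$ and equal to $-\log|\cdot-a|$ on
$\partial\omega$. Let $\gamma$ be the constant of \cite{BBH}, that is, the limit
of $\min\{E_\ep(w;B_1):w=x\text{ on }\partial B_1\}-\pi\Lambda$ as $\ep\to0$.
For $0<\ell<1$ set
\[
 \kappa_\ep(\ell)=n(\pi\Lambda+\gamma)+n(n-1)\pi|\log\ell|-\pi n^2H(0,0).
\]
The conserved energy, with its divergent part removed, is
\[
 G_\ep(u)=\int_0^L\big(E_\ep(u(\cdot,z);\omega)-\kappa_\ep(h)\big)\,dz
 +\frac12\int_\Omega|\partial_zu|^2 .
\]
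Finally, $\|\mu\|_{W^{-1,1}(\omega)}$ is the supremum of $\int\phi\,d\mu$ over
all $\phi\in W^{1,\infty}_0(\omega)$ with $|\phi|\le1$ and $|\nabla\phi|\le1$.

\begin{theorem}[Jerrard--Smets \cite{JS}]\label{main}
Let $f\in C((-T,T),H^1(\TL,\C^n))$ solve \eqref{kmd} with $f(0)=f^0$. Assume that
$\rho_{f(t)}\ge\rho_0>0$ for all $t$, and that
$\partial_tf\in L^\infty(\TL\times(-T,T))$. Let $u_\ep$ solve \eqref{gp} with
data $u^0_\ep$ such that, as $\ep\to0$,
\begin{equation}\label{data}
 \int_0^L\Big\|J_xu_\ep^0(\cdot,z)-\pi\sum_{k=1}^n\delta_{hf^0_k(z)}
 \Big\|_{W^{-1,1}(\omega)}dz=o(h),\qquad G_\ep(u^0_\ep)\to G_0(f^0).
\end{equation}
Then, uniformly for $t$ in compact subsets of $(-T,T)$,
\[
 \int_0^L\Big\|J_xu_\ep(\cdot,z,h^2t)-\pi\sum_{k=1}^n\delta_{hf_k(z,t)}
 \Big\|_{W^{-1,1}(\omega)}dz=o(h).
\]
\end{theorem}

\noindent{\bf Comments.}
In \cite{JS} the conclusion is stated for each fixed $t$; the uniformity is a
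by-product of our argument. The proof in \cite{JS}, which is the only one we know
of, has three stages. It first sharpens the $\Gamma$-convergence analysis of
Contreras and Jerrard \cite{CJ}. It then proves compactness in time, in order to
construct a limiting trajectory of filaments and to identify the weak limit of the
current. Finally it shows that this trajectory is $f$, on a short time interval
and then by continuation.

We use no result from \cite{JS} or \cite{CJ}. The only vortex estimates we import
are three general ones, stated in Section \ref{tools}: the ball construction, the
lower bound for a vortex in a disc, and the product estimate. The proof becomes
shorter for three reasons.
\begin{enumerate}
\item[$i)$] Gr\"onwall's lemma is applied at fixed $\ep$, on the whole time
interval, to one moment of the vorticity. A corrector involving $|u_\ep|^2-1$
removes the only error term that is not quadratic. The second stage above then
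disappears.
\item[$ii)$] The product estimate shows that all horizontal slices of low energy
behave well, and a blow-up argument then bounds $\int|\partial_zu_\ep|^2$. The
energy of a slice is bounded below by completing one square.
\item[$iii)$] The product estimate is an equality in the horizontal directions.
Its first variation gives at once the $H^1$ regularity of the filaments, their
bending energy and the curvature term in the motion law.
\end{enumerate}

Several ideas are borrowed. Our moment is the combination $I_2+C_2I_1$ of
\cite{JS}, taken before the limit $\ep\to0$, and the cancellation in Step 3 of
Section \ref{dynproof} is that of their Lemmas 2 and 3. The distinction between
good and bad heights and the comparison of two good slices come from \cite{CJ};
see Lemma 10 there. Equality in the product estimate was used to obtain
equipartition of energy in \cite{SSp}, and a first variation argument appears in
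the proof of \cite[Proposition 2]{JS}. In two dimensions, the expansion of the
stress around the point vortex flow and the use of mass conservation on the
linear term go back to \cite{CoJ,LX}. Gr\"onwall arguments at fixed $\ep$, and
lower bounds obtained by completing a square, are found in \cite{JSp,Se}.

Other results on filament dynamics for the Gross--Pitaevskii equation concern a
single ring \cite{Jring} and leapfrogging rings \cite{JSleap}. Recently del Pino,
Juneman, Musso and Wei \cite{DJMW} constructed solutions whose filament follows a
prescribed smooth embedded binormal flow. Their theorem produces particular
solutions, whereas Theorem \ref{main} concerns all data satisfying \eqref{data}.

\smallskip
The rest of this introduction states two propositions and deduces Theorem
\ref{main} from them. The dynamical one is proved in Section \ref{dyn} and the
variational one in Section \ref{var}.

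\subsection{Further notation}

We identify $\R^2$ with $\C$, so that $x^\perp=ix$ and
$\nabla^\perp=(-\partial_2,\partial_1)$. A dot is the real inner product, and a
prime on a function of $z$ is $\partial_z$. Repeated indices $a,c$ are summed over
$\{1,2\}$. We write $jw=(iw\cdot\partial_aw)_{a=1,2}$, so that
$\int\phi\,J_xw=-\frac12\int\nabla_x^\perp\phi\cdot jw$ for Lipschitz $\phi$
vanishing on the lateral boundary. If $Y$ is a real planar vector,
$\nabla_xw-iwY$ denotes the pair $(\partial_aw-iwY_a)_{a=1,2}$. For $b\in\C^n$ let
\[
 \sigma_b=\pi\sum_k\delta_{b_k},\qquad
 j^*(x;b)=\sum_k\frac{(x-b_k)^\perp}{|x-b_k|^2}.
\]
Thus $\dv j^*=0$ and $\curl j^*=2\sigma_b$. For $g:\TL\to\C^n$ we write $j^*(g)$
for the field $(x,z)\mapsto j^*(x;g(z))$.

For a bounded open set $O\subset\R^2$ let
\[
 \|\mu\|_O=\sup\Big\{\int\phi\,d\mu:\ \phi\text{ is $1$-Lipschitz on }\R^2,\
 \phi=0\text{ outside }O\Big\}.
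\]
On $\omega$ this norm is equivalent to that of $W^{-1,1}(\omega)$. If
$w(x)=u(\ell x)$, then
\[
 E_\ep(u;\omega)=E_{\ep/\ell}(w;\omega/\ell),\qquad
 \|J_xu-\sigma_{\ell b}\|_\omega=\ell\,\|J_xw-\sigma_b\|_{\omega/\ell}.
\]
Given $u_\ep\in H^1(\Omega,\C)$ we set $v_\ep(x,z)=u_\ep(hx,z)$ and
\[
 D_\ep(u_\ep,f)=\int_0^L\|J_xv_\ep(\cdot,z)-\sigma_{f(z)}\|_{\omega/h}\,dz .
\]
Note that $|D_\ep(u_\ep,f)-D_\ep(u_\ep,g)|\le\pi\sum_k\|f_k-g_k\|_{L^1}$.
All constants may depend on $n$, $\omega$ and $L$. Subsequences are not relabelled.

\subsection{Variational structure of nearly parallel filaments}

The first proposition involves no time variable. It says that maps whose vorticity
is close to $f$ have limiting filaments $g$, and that the energy not spent on $g$
controls the remaining errors.

\begin{proposition}\label{static}
Given $M,r>0$, there exist $\eta\in(0,1)$ and $C>0$ with the following property.
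Let $\|f\|_{H^1(\TL,\C^n)}\le M$ and $\rho_f\ge10r$, and let
$u_\ep\in H^1(\Omega,\C)$ satisfy
\[
 G_\ep(u_\ep)\to G\in(-\infty,M],\qquad\limsup_{\ep\to0}D_\ep(u_\ep,f)\le\eta .
\]
Then $\int_\Omega|\partial_zu_\ep|^2$ stays bounded as $\ep\to0$. Moreover there
is $g\in H^1(\TL,\C^n)$, with $|g_k-f_k|<r$ for all $k$, such that along a
subsequence
\begin{align}
 J_xv_\ep&\to\sigma_{g(z)}\otimes dz&&\text{in distributions},\label{s1}\\
 h^2\,\partial_zv_\ep\cdot\nabla_xv_\ep&\rightharpoonup
 -\pi\sum_kg_k'(z)\,\delta_{g_k(z)}\otimes dz&&\text{as measures}.\label{s2}
\end{align}
The surplus $\Sigma:=G-G_0(g)$ is nonnegative, and for every $R>0$
\begin{equation}\label{s3}
 \limsup_{\ep\to0}\Big(D_\ep(u_\ep,g)
 +\int_{K_R}|\nabla_xv_\ep-iv_\ep j^*(g)|^2\Big)\le C\,\Sigma ,
\end{equation}
where $K_R=\{(x,z):|x|\le R,\ |x-g_k(z)|\ge r\text{ for all }k\}$.
\end{proposition}

\subsection{Stability in time}

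Now let $u_\ep$ and $f$ be as in Theorem \ref{main}, and write
$D_\ep(t)=D_\ep(u_\ep(h^2t),f(t))$. This is a continuous function of $t$, and
$D_\ep(0)\to0$.

\begin{proposition}\label{dynamic}
Let $0<T_1<T$. There exist $\eta,C_1,C_2>0$ such that the following holds for
every sufficiently small $\theta>0$ and every $\ep<\ep_0(\theta)$. There is a
function $I_\ep\in C^1([-T_1,T_1])$ with $I_\ep(0)\le C_2\theta$ such that
\begin{equation}\label{gron}
 D_\ep(t)^2+|\dot I_\ep(t)|\le C_1I_\ep(t)+C_2\theta
 \qquad\text{whenever }|t|\le T_1\text{ and }D_\ep(t)\le\eta .
\end{equation}
\end{proposition}

\subsection{Proof of the main theorem}

Fix $T_1<T$ and set $C_3=(C_1+1)C_2e^{C_1T_1}$. Take $\theta$ small, with
$C_3\theta<\eta^2$, and then $\ep<\ep_0(\theta)$ so small that $D_\ep(0)<\eta$.
Consider the largest subinterval of $[-T_1,T_1]$ containing $0$ on which
$D_\ep\le\eta$. There, \eqref{gron} and Gr\"onwall's lemma applied to
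$C_1I_\ep+C_2\theta$ give
\[
 D_\ep(t)^2\le C_1I_\ep(t)+C_2\theta\le C_3\theta<\eta^2 .
\]
Since $D_\ep$ is continuous, this subinterval is all of $[-T_1,T_1]$. Hence
\[
 \limsup_{\ep\to0}\ \sup_{|t|\le T_1}D_\ep(t)^2\le C_3\theta ,
\]
and $\theta$ is arbitrarily small. \qed

\section{Dynamics}\label{dyn}

In this section we deduce Proposition \ref{dynamic} from Proposition \ref{static}.
Let $r=\rho_0/10$, let $M$ bound $G_0(f^0)$ and $\|f(t)\|_{H^1}$ for $|t|\le T_1$,
and let $\eta$ be given by Proposition \ref{static}. We take
$\theta\le\min(r,1)$ so small that $|f_k|+5r\le1/(2\theta)$ for all $k$ and
$|t|\le T_1$. Constants $C$ do not depend on $\theta$, $\ep$ or $t$. The symbol
$o(1)$ refers to $\ep\to0$ with $\theta$ fixed.

The function $v(x,z,t)=u_\ep(hx,z,h^2t)$ solves
\[
 i\partial_tv=\Delta_xv+h^2\partial_{zz}v-h^2\ep^{-2}(|v|^2-1)v .
\]
Conservation of energy gives
\begin{equation}\label{modulus}
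 \||v|^2-1\|_{L^2}\le C\ep\Lambda=o(1).
\end{equation}
Let $p$ and $\vp$ be smooth functions of $(x,z,t)$, compactly supported in $x$,
and let $U=\nabla_x^\perp\vp$. The usual local conservation laws for mass and
vorticity read
\begin{align}
 \frac d{dt}\int\frac p2(|v|^2-1)
 &=\int\frac{\partial_tp}2(|v|^2-1)-\nabla_xp\cdot jv
   -h^2\partial_zp\,(iv\cdot\partial_zv),\label{mass}\\
 \frac d{dt}\int\vp\,J_xv
 &=\int\partial_t\vp\,J_xv+\partial_cU_a\,\partial_av\cdot\partial_cv
   +h^2\partial_zU_a\,\partial_av\cdot\partial_zv.\label{vort}
\end{align}
They are valid for $H^1$ solutions, as one sees by mollifying the equation in
space, since the cubic term is in $L^2$. We also need the classical formula for
the stress of a point vortex flow.

\begin{lemma}\label{residue}
Let $b_1,\dots,b_n$ be distinct and $j^*=j^*(\cdot;b)$. Let
$U\in C_c^\infty(\R^2,\R^2)$ be divergence free, and suppose that
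$S=\frac12(\nabla U+\nabla U^T)$ vanishes near each $b_k$. Then
\[
 \int_{\R^2}Sj^*\cdot j^*=-\pi\sum_kU(b_k)\cdot\nabla_k\W(b).
\]
\end{lemma}

\begin{proof}
The tensor $P=j^*\otimes j^*-\frac12|j^*|^2\mathrm{Id}$ is divergence free away
from the $b_k$, and $Sj^*\cdot j^*=\nabla U:P$. For small $s$ the integral
therefore equals $-\sum_k\int_{\partial B_s(b_k)}U\cdot P\nu$, where $\nu$ is the
outer normal of the disc. On $\partial B_s(b_k)$ write
$j^*=\nu^\perp/s+\tilde\jmath$, with $\tilde\jmath$ smooth near $b_k$. Then
\[
 P\nu=-\frac\nu{2s^2}+\frac{\tilde\jmath^{\,\perp}}s+O(1),\qquad
 \tilde\jmath(b_k)^\perp=\frac12\nabla_k\W(b).
\]
The term $-\nu/(2s^2)$ contributes nothing because $\dv U=0$. Now let $s\to0$.
\end{proof}

\subsection{The functional}

Let $F$ and $N$ be the mollifications in $(z,t)$ of $f$ and $\nabla\W(f)$ by the
same nonnegative kernel, and let $V=\partial_tF$. Then
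\begin{equation}\label{Feq}
 iV=F''-N,\qquad|V|\le\|\partial_tf\|_\infty .
\end{equation}
We choose the kernel so narrow that, on $\TL\times[-T_1,T_1]$,
\begin{equation}\label{moll}
 |F-f|+|N-\nabla\W(F)|+|\partial_tN-\nabla^2\W(F)V|+|G_0(F(t))-G_0(f^0)|\le\theta .
\end{equation}
This is possible. The first two terms are small because $f$ is continuous. The
third is small because $\partial_tN$ is the mollification of
$\nabla^2\W(f)\partial_tf$, where $\nabla^2\W(f)$ is continuous and $\partial_tf$
is bounded. The last is small because $F(0)$ is close to $f^0$ in $H^1$ and, by
\eqref{Feq}, $\frac d{dt}G_0(F)=\pi\int(\nabla\W(F)-N)\cdot V\,dz$.

The derivatives of $\W$ of orders one to three are bounded on the set of
configurations whose mutual distances are at least $4r$. Fix $\lambda\ge1$ such
that $\nabla^2\W\ge-2(\lambda-1)\mathrm{Id}$ on that set. Fix also
$\chi\in C_c^\infty(B_{4r})$ with $\chi=1$ on $B_{3r}$, and define
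\[
 \vp=\sum_k\chi(x-F_k)\big(\lambda|x-F_k|^2+iV_k\cdot(x-F_k)\big).
\]
The summands have disjoint supports. Let $U=\nabla_x^\perp\vp$ and
$S=\frac12(\nabla_xU+\nabla_xU^T)$. Where $|x-F_k|<3r$ we have
\begin{equation}\label{rigid}
 U=2\lambda i(x-F_k)-V_k,\qquad
 \partial_t\vp=(i\partial_tV_k-2\lambda V_k)\cdot(x-F_k).
\end{equation}
Thus $U$ is a rigid motion there, and $S$ is supported in the annuli
$3r\le|x-F_k|\le4r$. By \eqref{Feq}, $|S|\le C$.

The corrector comes from a Helmholtz decomposition of the smooth field
$Z=2Sj^*(F)$. Let $\Xi=\frac1{2\pi}\log|x|*Z$, the convolution being in $x$. Then
$Z=\nabla_x\dv\Xi+\nabla_x^\perp\curl\Xi$, and $|\nabla_x\Xi|\le C\theta$ for
$|x|\ge1/\theta$. Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and set
$p=\zeta(\theta x)\dv\Xi$ and $q=\zeta(\theta x)\curl\Xi$. Then
\begin{equation}\label{helm}
 2Sj^*(F)=\nabla_xp+\nabla_x^\perp q+Y_0,\qquad\|Y_0(t)\|_{L^2}\le C\theta ,
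\end{equation}
because $Y_0$ is supported in $1/\theta\le|x|\le2/\theta$ and $|Y_0|\le C\theta^2$.
None of $\vp,p,q$ depends on $\ep$. For $\ep$ so small that
$B_{3/\theta}\subset\omega/h$, we define
\[
 I_\ep(t)=\int\Big(\vp\,J_xv+\frac p2(|v|^2-1)\Big)dx\,dz .
\]
By \eqref{mass} and \eqref{vort}, $I_\ep$ is of class $C^1$.

\subsection{Proof of Proposition \ref{dynamic}}\label{dynproof}

By \eqref{data}, \eqref{modulus} and \eqref{moll},
\[
 \lim_{\ep\to0}I_\ep(0)
 =\pi\int_0^L\big(\lambda|f^0-F(0)|^2+iV(0)\cdot(f^0-F(0))\big)dz\le C\theta .
\]
To prove \eqref{gron}, consider any sequence $\ep\to0$ and any times
$t_\ep\in[-T_1,T_1]$ with $D_\ep(t_\ep)\le\eta$. We may assume that $t_\ep\to t$.
Proposition \ref{static} applies to $u_\ep(h^2t_\ep)$ and $f(t)$, with
$G=G_0(f^0)$. It gives a subsequence, filaments $g$ and a surplus
$\Sigma=G_0(f^0)-G_0(g)\ge0$. Put $y=g-F(t)$, so that $|y_k|<2r$. We shall prove
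that
\begin{align}
 \lim I_\ep(t_\ep)&\ge\Sigma+\|y\|_{L^2}^2-C\theta,\label{lower}\\
 \limsup\big(D_\ep(t_\ep)^2+|\dot I_\ep(t_\ep)|\big)
 &\le C(\Sigma+\|y\|_{L^2}^2+\theta).\label{upper}
\end{align}
Together these say that the left side of \eqref{upper} is at most
$C_1\lim I_\ep(t_\ep)+C\theta$. So if $C_2$ is large enough, independently of
$\theta$, then \eqref{gron} cannot fail along a sequence $\ep\to0$, and the
proposition follows.

Below, quantities depending on $\ep$ are evaluated at time $t_\ep$, and their
limits at time $t$. The test functions at time $t_\ep$ converge to those at time
$t$ in $C_c^\infty$. Along the segment from $F(z,t)$ to $g(z)$, mutual distances
are at least $4r$.

\smallskip
{\bf 1.} \emph{Lower bound.} By \eqref{s1} and \eqref{modulus},
$\lim I_\ep=\pi\int(\lambda|y|^2+iV\cdot y)\,dz$. By Taylor's formula,
\eqref{Feq} and \eqref{moll},
\begin{align*}
 G_0(g)-G_0(F)
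 &\ge\pi\int_0^L\big((\nabla\W(F)-F'')\cdot y-(\lambda-1)|y|^2\big)dz\\
 &\ge-\pi\int_0^L\big(iV\cdot y+(\lambda-1)|y|^2\big)dz-C\theta .
\end{align*}
Since $G_0(F)\ge G_0(f^0)-\theta$, this gives \eqref{lower}.

Next, \eqref{s3} gives $\limsup D_\ep(t_\ep)\le C(\Sigma+\|y\|_{L^2}+\theta)$.
Also $\Sigma\le C$, because $|g|\le C$ implies $G_0(g)\ge-C$. This proves the part
of \eqref{upper} that concerns $D_\ep$.

\smallskip
{\bf 2.} \emph{The derivative of $I_\ep$.} The first and third terms on the right
of \eqref{mass} are $o(1)$, by \eqref{modulus} and because
$h\|\partial_zv\|_{L^2}=\|\partial_zu_\ep\|_{L^2}$ is bounded. Hence
\begin{equation}\label{Idot}
 \dot I_\ep=\int\big(\partial_t\vp\,J_xv+h^2\partial_zU_a\,\partial_av\cdot\partial_zv\big)
 +\int\big(S_{ac}\,\partial_av\cdot\partial_cv-\nabla_xp\cdot jv\big)+o(1).
\end{equation}
The limit of the first integral is given by \eqref{s1} and \eqref{s2}. For the
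second, write $j^*=j^*(g)$ and $\Theta=\nabla_xv-ivj^*$. Pointwise,
\[
 S_{ac}\,\partial_av\cdot\partial_cv
 =Sj^*\cdot j^*+2Sj^*\cdot(jv-j^*)+S_{ac}\,\Theta_a\cdot\Theta_c
 +(1-|v|^2)Sj^*\cdot j^* .
\]
By \eqref{helm}, $2Sj^*=\nabla_xp+\nabla_x^\perp q+Y$, where
$Y=Y_0+2S(j^*(g)-j^*(F))$. For small $\ep$, both $S$ and $Y$ are supported in
$K_{2/\theta}$, and $\|Y\|_{L^2}\le C(\|y\|_{L^2}+\theta)+o(1)$. The terms
$\nabla_xp\cdot jv$ cancel, and $\int\nabla_xp\cdot j^*=0$. So the second integral
in \eqref{Idot} equals
\[
 \int Sj^*\cdot j^*+\int\nabla_x^\perp q\cdot(jv-j^*)
 +\int\big(Y\cdot(jv-j^*)+S_{ac}\,\Theta_a\cdot\Theta_c\big)+o(1).
\]
The first term is computed by Lemma \ref{residue}. The second is $-2$ times the
integral of $q$ against $J_xv-\sigma_{g(z)}\otimes dz$, so it tends to $0$. For
the third, the identity $jv-j^*=iv\cdot\Theta+(|v|^2-1)j^*$ gives
\[
 |jv-j^*|\le|\Theta|+\big||v|^2-1\big|\,(|\Theta|+|j^*|).
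\]
By \eqref{s3} and \eqref{modulus}, the third term is therefore at most
$C(\Sigma+\|y\|_{L^2}^2+\theta)+o(1)$ in absolute value. We have shown that
\begin{equation}\label{flux}
 \limsup|\dot I_\ep-\pi\Phi|\le C(\Sigma+\|y\|_{L^2}^2+\theta),
\end{equation}
where
\[
 \Phi=\sum_k\int_0^L\big(\partial_t\vp-\partial_zU\cdot g_k'
 -U\cdot\nabla_k\W(g)\big)\Big|_{x=g_k(z)}dz .
\]

\smallskip
{\bf 3.} \emph{$\Phi$ is quadratic in $y$.} By \eqref{rigid},
\[
 \Phi=\int_0^L\Big((i\partial_tV-2\lambda V)\cdot y+(2\lambda iF'+V')\cdot g'
 +(V-2\lambda iy)\cdot\nabla\W(g)\Big)dz .
\]
In the middle term write $g'=F'+y'$ and integrate by parts. Its integral becomes
$-\int\big((2\lambda iF''+V'')\cdot y+V\cdot F''\big)dz$. Substituting $F''=iV+N$
and $V''=i\partial_tV+\partial_tN$, we find
\[
 \Phi=\int_0^L\Big((V-2\lambda iy)\cdot(\nabla\W(g)-N)-\partial_tN\cdot y\Big)dz .
\]
By \eqref{moll}, this differs by at most $C\theta$ from
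\[
 \int_0^L\Big(V\cdot\big(\nabla\W(g)-\nabla\W(F)-\nabla^2\W(F)y\big)
 -2\lambda iy\cdot\big(\nabla\W(g)-\nabla\W(F)\big)\Big)dz .
\]
Hence $|\Phi|\le C(\|y\|_{L^2}^2+\theta)$. With \eqref{flux}, this completes the
proof of \eqref{upper}. \qed

\section{Proofs of variational results}\label{var}

\subsection{Tools}\label{tools}

We use the following three published results.

\smallskip\noindent
{\bf (A) Vortex balls and the Jacobian estimate} (\cite[Theorems 4.1 and 6.1]{SSb},
after \cite{Je,Sa,JSo}). \emph{If $\ep$ is small and $w\in H^1(\omega,\C)$
satisfies $E_\ep(w;\omega)\le(n+\frac12)\pi\Lambda$, then there is a sum $\nu$ of
at most $n$ terms $\pm\pi\delta_{a_i}$ such that
$\|J_xw-\nu\|_\omega\le C\Lambda^{-2}$.}

Indeed, for balls of total radius $s=\Lambda^{-3}$ the cited theorems give points
$a_i$ and degrees $d_i$, with $d:=\sum|d_i|\le C$, such that
\[
 E_\ep(w;\omega)\ge\pi d\Big(\log\frac s{d\ep}-C\Big)\ \text{ if }d\ne0,\qquad
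 \Big\|J_xw-\pi\sum d_i\delta_{a_i}\Big\|_\omega\le Cs\Lambda .
\]
The first inequality forces $d\le n$.

\smallskip\noindent
{\bf (B) A vortex in a disc} (\cite[Theorems 4.1 and 5.3]{AP}; see also
\cite{Je,Sa,JSp}). \emph{Let $B=B_s(b)\subset\R^2$, let $d\ge1$ be an integer, and
let $w_\ep\in H^1(B,\C)$ satisfy $\|J_xw_\ep-\pi d\delta_b\|_B\to0$. Then
\[
 \liminf_{\ep\to0}\Big(E_\ep(w_\ep;B)-\pi d\log\frac s\ep\Big)>-\infty .
\]
If $d=1$, this lower limit is at least $\gamma$.}

\smallskip\noindent
{\bf (C) The product estimate} (\cite[Theorem 1]{SSp}). \emph{Let $O\subset\R^3$
be a smooth bounded domain, and let $w_\ep\in H^1(O,\C)$ satisfy
$\int_O|\nabla w_\ep|^2+\ep^{-2}(|w_\ep|^2-1)^2\le C\Lambda$. Along a subsequence,
the functions $i\partial_kw_\ep\cdot\partial_lw_\ep$, $1\le k,l\le3$, converge in
distributions to measures $J_{kl}$, and for all $X,Y\in C_c(O,\R^3)$
\[
 \Big|\int\sum_{k,l}X_kY_l\,dJ_{kl}\Big|\le\liminf_{\ep\to0}\frac1\Lambda
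 \|X\cdot\nabla w_\ep\|_{L^2}\|Y\cdot\nabla w_\ep\|_{L^2}.
\]}

Here $\partial_3=\partial_z$, and $J_{12}$ is the limit of $J_xw_\ep$. Passing to
a further subsequence, let $\mu_{kl}$ be the weak limit of
$\Lambda^{-1}\partial_kw_\ep\cdot\partial_lw_\ep$. We regard $J$ and $\mu$ as
bilinear forms with values in measures. Applying (C) to constant vectors $X,Y$,
both multiplied by the same cutoff, gives
\begin{equation}\label{prod}
 2|J(X,Y)|\le\mu(X,X)+\mu(Y,Y)\qquad\text{as measures.}
\end{equation}
The Jacobian is an exact $2$-form, so also
\begin{equation}\label{closed}
 \partial_zJ_{12}=\partial_1J_{32}+\partial_2J_{13}.
\end{equation}

In the next two subsections $\ell=\ell_\ep$ is a scale with $h\le\ell\to0$. We
apply (B) and (C) to rescaled maps, with $\ep'=\ep/\ell$ in place of $\ep$. Note
that $|\log\ep'|/\Lambda\to1$.

\subsection{The energy of one slice}

\begin{lemma}\label{slice}
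Let $w_\ep\in H^1(\omega/\ell,\C)$ satisfy
$E_\ep:=E_{\ep'}(w_\ep;\omega/\ell)\le(n+\frac12)\pi\Lambda$, and suppose that
$J_xw_\ep\to m$ in distributions on $\R^2$. Then $m$ is a sum of at most $n$
terms $\pm\pi\delta_a$. If $m=\sigma_b$ for some $b\in\C^n$, then
\begin{equation}\label{global}
 \|J_xw_\ep-\sigma_b\|_{\omega/\ell}\to0,
\end{equation}
and the following lower bounds hold.
\begin{enumerate}
\item[(a)] If $b=0$, then $\liminf\,(E_\ep-\kappa_\ep(\ell))>-\infty$.
\item[(b)] If the $b_k$ are distinct and $K\subset\R^2\setminus\{b_1,\dots,b_n\}$
is compact, then
\[
 \liminf\Big(E_\ep-\kappa_\ep(\ell)
 -\frac14\int_K|\nabla w_\ep-iw_\ep j^*(\cdot;b)|^2\Big)\ge\pi\W(b).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling, (A) gives sums $\nu_\ep$ of at most $n$ terms $\pm\pi\delta_a$
such that $\|J_xw_\ep-\nu_\ep\|_{\omega/\ell}\le C\Lambda^{-2}/\ell\to0$. Along a
subsequence the signs are fixed, and each atom either converges or escapes to
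infinity. This gives the form of $m$. If $m=\sigma_b$, there must be $n$ positive
atoms converging to the points $b_k$, and \eqref{global} follows.

Let $\psi_0=-\sum_k\log|x-b_k|$ and $\psi_\ep=\psi_0+n|\log\ell|-\sum_kH(\ell x,\ell b_k)$.
Then $\psi_\ep$ vanishes on $\partial(\omega/\ell)$ and $-\Delta\psi_\ep=2\sigma_b$.
Fix $\tau\in\R$ and set
\[
 \tau_\ep=n|\log\ell|-nH(0,0)+\tau,\qquad\Psi=\min(\psi_\ep,\tau_\ep),\qquad
 Y=-\nabla^\perp\Psi .
\]
We have $|\nabla(\psi_\ep-\psi_0)|\le C\ell$, and
$(\psi_\ep-\tau_\ep)-(\psi_0-\tau)\to0$ locally uniformly. So for small $\ep$ the
function $\Psi$ vanishes on the boundary, equals $\tau_\ep$ near each $b_k$, and
has a Lipschitz constant bounded independently of $\ep$. Using \eqref{global} in
the second computation, we get
\[
 \int|Y|^2=\int\nabla\Psi\cdot\nabla\psi_\ep=2\pi n\tau_\ep,\qquad
 \int Y\cdot jw_\ep=2\int\Psi\,J_xw_\ep=2\pi n\tau_\ep+o(1).
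\]
Also $\int\big||w_\ep|^2-1\big|\,|Y|^2\le C\ep'\Lambda^{1/2}/\ell\to0$. We now
integrate the identity
\[
 |\nabla w_\ep|^2=|\nabla w_\ep-iw_\ep Y|^2+2Y\cdot jw_\ep-|w_\ep|^2|Y|^2
\]
over $\{\psi_\ep<\tau_\ep\}$, outside which $Y=0$ almost everywhere. Since
$\pi n\tau_\ep=\kappa_\ep(\ell)-n(\pi|\log\ep'|+\gamma)+\pi n\tau$, this yields
\begin{equation}\label{square}
\begin{aligned}
 E_\ep-\kappa_\ep(\ell)\ge{}&\frac12\int_{\{\psi_\ep<\tau_\ep\}}
 |\nabla w_\ep-iw_\ep Y|^2\\
 &+E_{\ep'}(w_\ep;\{\psi_\ep>\tau_\ep\})-n(\pi|\log\ep'|+\gamma)+\pi n\tau-o(1).
\end{aligned}
\end{equation}

For (a), take $\tau=-1$. Then $B_1\subset\{\psi_\ep>\tau_\ep\}$ for small $\ep$,
and we apply (B) with $d=n$.

For (b), let $c_k=-\sum_{l\ne k}\log|b_k-b_l|$. Then $\sum c_k=\W(b)$, and
$\psi_0=-\log|x-b_k|+c_k+O(|x-b_k|)$ near $b_k$. Given $\alpha>0$, choose $\tau$
so large that $K\subset\{\psi_0<\tau\}$ and that the closed discs with centres
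$b_k$ and radii $e^{c_k-\tau-\alpha}$ are disjoint and lie in $\{\psi_0>\tau\}$.
For small $\ep$, $K$ lies in $\{\psi_\ep<\tau_\ep\}$ and the discs lie in
$\{\psi_\ep>\tau_\ep\}$. By (B) with $d=1$, the second line of \eqref{square} is
then at least $\pi\W(b)-\pi n\alpha-o(1)$. On $K$, the field $Y$ tends uniformly
to $j^*(\cdot;b)$ and $w_\ep$ is bounded in $L^2$. So the integral term in
\eqref{square} is at least
$\frac14\int_K|\nabla w_\ep-iw_\ep j^*(\cdot;b)|^2-o(1)$. Let $\alpha\to0$.
\end{proof}

\subsection{Comparison of slices}

In this subsection $u_\ep\in H^1(\Omega,\C)$ is a sequence with
\begin{equation}\label{H}
 G_\ep(u_\ep)\le M',\qquad D_\ep(u_\ep,0)\le M'.
\end{equation}
The map $z\mapsto u_\ep(\cdot,z)$ is continuous into $L^2(\omega)$, so every
slice is defined. Write
\[
 E_\ep(z)=E_\ep(u_\ep(\cdot,z);\omega)\in[0,\infty],\qquad
 A_\ep=\int_\Omega|\partial_zu_\ep|^2 .
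\]
Every subsequence has a further one along which
$\|J_xu_\ep(\cdot,z)-n\pi\delta_0\|_\omega\to0$ for almost every $z$. For such
$z$, (B) gives $\liminf E_\ep(z)/\Lambda\ge n\pi$. By dominated convergence,
$(n\pi-E_\ep/\Lambda)_+\to0$ in $L^1(\TL)$. On the other hand, \eqref{H} gives
$\int E_\ep\,dz+\frac12A_\ep\le(n\pi L+o(1))\Lambda$. Therefore
\begin{equation}\label{leading}
 E_\ep/\Lambda\to n\pi\ \text{ in }L^1(\TL),\qquad A_\ep=o(\Lambda).
\end{equation}
Call a height $z$ \emph{good} if $E_\ep(z)\le(n+\frac12)\pi\Lambda$, and
\emph{bad} otherwise. By \eqref{leading}, every $z\in\TL$ is a limit of good
heights $z_\ep$.

\begin{lemma}\label{heights}
Assume \eqref{H} and $A_\ep\le A\,\ell^2\Lambda$ for a constant $A$, and let
$w_\ep(x,z)=u_\ep(\ell x,z)$. Along a subsequence, $J_xw_\ep\to m_z\otimes dz$ in
distributions, where the $m_z$ are measures of bounded mass such that
\begin{equation}\label{holder}
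 |\langle m_z-m_y,\phi\rangle|\le C\|\nabla\phi\|_\infty\sqrt{A|z-y|}
 \qquad\text{for all }y,z\text{ and }\phi\in C_c^\infty(\R^2).
\end{equation}
Moreover, $J_xw_\ep(\cdot,z_\ep)\to m_z$ in distributions whenever good heights
$z_\ep$ converge to $z$ along this subsequence or a further one.
\end{lemma}

\begin{proof}
Regard $w_\ep$ as a periodic function of $z\in\R$. Since
$\int_0^L\!\int|\partial_zw_\ep|^2=A_\ep/\ell^2\le A\Lambda$, we may apply (C) on
every ball of $\R^3$ and take a diagonal subsequence. By \eqref{leading}, for each
open interval $I$ of length at most $L$,
\begin{equation}\label{mubounds}
 (\mu_{11}+\mu_{22})(\R^2\times I)\le(2n+1)\pi|I|,\qquad
 \mu_{33}(\R^2\times I)\le A .
\end{equation}
Apply \eqref{prod} to $(e_1,e_2)$, and to $(se_a,e_3/s)$ with the best $s>0$.
This gives
\[
 |J_{12}|(\R^2\times I)\le C|I|,\qquad|J_{a3}|(\R^2\times I)\le C\sqrt{A|I|}.
\]
The first bound shows that $J_{12}=m_z\otimes dz$ with $|m_z|(\R^2)\le C$. By the
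second bound and \eqref{closed}, the derivative of
$z\mapsto\langle m_z,\phi\rangle$ is a measure whose total variation on $I$ is at
most $C\|\nabla\phi\|_\infty\sqrt{A|I|}$. So \eqref{holder} holds after $m_z$ is
redefined on a null set.

Now let $z_\ep\to z$ be good heights, and freeze the map above $z_\ep$ by setting
\[
 \tilde w_\ep(x,y)=w_\ep(x,\min(y,z_\ep)).
\]
Because $z_\ep$ is good, these maps also satisfy the hypothesis of (C) and the
bounds \eqref{mubounds}. By the previous paragraph, any subsequence has a further
one along which $J_x\tilde w_\ep\to\tilde m_y\otimes dy$, with $\tilde m_y$ weakly
continuous in $y$. For $y<z$ we have $\tilde m_y=m_y$. For $y>z$ we have
$\tilde m_y=\lim J_xw_\ep(\cdot,z_\ep)$. Continuity at $y=z$ shows that this limit
is $m_z$.
\end{proof}

\begin{lemma}\label{vertical}
There is $A_0$, depending only on $M'$, such that \eqref{H} implies
$A_\ep\le A_0$ for all small $\ep$.
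\end{lemma}

\begin{proof}
Otherwise there is a sequence satisfying \eqref{H} with $\ep\to0$ and
$A_\ep\to\infty$. Let $\ell=h\sqrt{A_\ep}$. Then $\ell\to0$ by \eqref{leading},
and Lemma \ref{heights} applies with $A=1$. Since
\[
 \int_0^L\|J_xw_\ep(\cdot,z)-n\pi\delta_0\|_{\omega/\ell}\,dz\le M'h/\ell\to0,
\]
we have $m_z=n\pi\delta_0$ for all $z$. Hence Lemma \ref{slice}(a) applies along
every convergent sequence of good heights. As $\TL$ is compact, it follows that
$E_\ep(z)\ge\kappa_\ep(\ell)-C$ for all good $z$, with $C$ independent of $\ep$.
For small $\ep$ the same bound holds at bad heights, by their definition.
Therefore
\[
 \frac12A_\ep\le M'+L\big(\kappa_\ep(h)-\kappa_\ep(\ell)+C\big)
 =M'+CL+\frac12n(n-1)\pi L\log A_\ep ,
\]
which contradicts $A_\ep\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{static}}

Since $\eta<1$, \eqref{H} holds for small $\ep$ with $M'$ depending only on $M$.
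Lemma \ref{vertical} gives $A_\ep\le A_0$. We may therefore apply Lemma
\ref{heights} with $\ell=h$, $A=A_0$ and $w_\ep=v_\ep$. Let $J$, $\mu$ and $m_z$
be the resulting limits.

\smallskip
{\bf 1.} \emph{The filaments.} Let $\phi\in C_c^\infty(\R^2)$ be $1$-Lipschitz.
The function $z\mapsto\langle m_z-\sigma_{f(z)},\phi\rangle$ has $L^1$ norm at
most $\eta$. By \eqref{holder} and $\|f\|_{H^1}\le M$, its $C^{1/2}$ seminorm is
bounded in terms of $M$. We can thus fix $\eta=\eta(M,r)$ so small that
\[
 |\langle m_z-\sigma_{f(z)},\phi\rangle|\le r\qquad\text{for all }z .
\]
By approximation this holds for all $1$-Lipschitz $\phi$ with compact support.
Given $z$ and $k$, take $\phi=(r-|x-f_k(z)|)_+$. Then
$\langle m_z,\phi\rangle\ge(\pi-1)r>0$.

As $z$ is a limit of good heights, Lemmas \ref{slice} and \ref{heights} show that
$m_z$ is a sum of at most $n$ terms $\pm\pi\delta_a$. We have just seen that each
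of the $n$ disjoint discs $B_r(f_k(z))$ contains a positive one. Hence
$m_z=\sigma_{g(z)}$ with $|g_k(z)-f_k(z)|<r$, and $g$ is continuous by
\eqref{holder}. This proves \eqref{s1}.

\smallskip
{\bf 2.} \emph{Equality in the product estimate.} By \eqref{prod}, the measure
\[
 Q(X,Y)=\mu(X,X)+\mu(Y,Y)-2J(X,Y)
\]
on $\R^2\times\TL$ is nonnegative for all $X,Y\in\R^3$. By \eqref{leading},
$\mu_{11}+\mu_{22}$ has mass at most $2n\pi L$, which is the mass of $2J_{12}$.
So $Q(e_1,e_2)=0$. The term linear in $s$ in $Q(e_1+sX,e_2+sY)\ge0$ must then
vanish, that is,
\[
 \mu(e_1,X)=J(X,e_2),\qquad\mu(e_2,Y)=J(e_1,Y).
\]
In particular $\mu_{ac}=\delta_{ac}J_{12}$ for $a,c\in\{1,2\}$, and
\eqref{closed} becomes
\begin{equation}\label{cont}
 \partial_zJ_{12}=\partial_a\mu_{a3}.
\end{equation}
Recall that $h^2\int|\partial_zv_\ep|^2=A_\ep$. For
$Z\in C_c(\R^2\times\TL,\R^2)$, the Cauchy--Schwarz inequality gives
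\[
 \Big(\int Z_a\,d\mu_{a3}\Big)^2\le\liminf A_\ep\int Z_aZ_c\,d\mu_{ac}
 =\liminf A_\ep\int|Z|^2\,dJ_{12}.
\]
Hence $\mu_{a3}=-\beta_aJ_{12}$ for a field $\beta$ with
$\int|\beta|^2\,dJ_{12}\le\liminf A_\ep$.

Let $\xi\in C^\infty(\TL,\R^2)$. Test \eqref{cont} with a function that equals
$\xi(z)\cdot x$ near the graph of $g_k$ and vanishes near the other graphs. The
result is $\int(\xi'\cdot g_k+\xi\cdot\beta(g_k(z),z))\,dz=0$. Thus
$g_k'(z)=\beta(g_k(z),z)$. This proves that $g\in H^1$, that \eqref{s2} holds, and
that
\begin{equation}\label{bend}
 \pi\int_0^L|g'|^2\,dz\le\liminf A_\ep .
\end{equation}

\smallskip
{\bf 3.} \emph{The surplus.} Fix $R$, let $K_R(z)$ be the slice of $K_R$ at
height $z$, and set
\[
 X_\ep(z)=\|J_xv_\ep(\cdot,z)-\sigma_{g(z)}\|_{\omega/h}
 +\int_{K_R(z)}|\nabla_xv_\ep-iv_\ep j^*(g)|^2\,dx .
\]
We claim that there is $c_0>0$, independent of $R$ and of the sequence, such that
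\begin{equation}\label{everyz}
 E_\ep(z)-\kappa_\ep(h)-\pi\W(g(z))\ge c_0X_\ep(z)-o(1)
\end{equation}
uniformly over all $z$ with $E_\ep(z)<\infty$.

For good heights it suffices, by compactness, to consider a sequence $z_\ep\to z$.
Lemma \ref{heights} gives $J_xv_\ep(\cdot,z_\ep)\to\sigma_{g(z)}$. By
\eqref{global}, the first term of $X_\ep(z_\ep)$ tends to $0$. Apply Lemma
\ref{slice}(b) with $b=g(z)$ and
$K=\{|x|\le R,\ |x-b_k|\ge r/2\text{ for all }k\}$. For small $\ep$ this set
contains $K_R(z_\ep)$, and $j^*(\cdot;g(z_\ep))\to j^*(\cdot;b)$ uniformly on it.
We obtain \eqref{everyz} for any $c_0\le1/8$.

At a bad height write $E=E_\ep(z)$. For small $\ep$ the left side of
\eqref{everyz} is at least $E/(2n+2)$, so it is enough to show that
$X_\ep(z)\le CE$. From
$|ju_\ep|\le(1+||u_\ep|^2-1|)\,|\nabla_xu_\ep|$ we get
\[
 \|J_xu_\ep(\cdot,z)\|_\omega\le\tfrac12\|ju_\ep(\cdot,z)\|_{L^1(\omega)}
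 \le C(\sqrt E+\ep E).
\]
Since $h^{-1}\le\sqrt E$, the first term of $X_\ep(z)$ is at most
$Ch^{-1}(1+\sqrt E+\ep E)\le CE$. The second is at most
$4E+2n^2r^{-2}\int_{B_R}|v_\ep|^2\,dx$, and this is at most $5E$ once $\ep$ is
small in terms of $R$ and $r$. The claim is proved.

Finally, integrate \eqref{everyz} in $z$, add $\frac12A_\ep$, and use
\eqref{bend}. We get
\[
 G\ge G_0(g)+c_0\limsup_{\ep\to0}\int_0^LX_\ep(z)\,dz .
\]
This shows that $\Sigma\ge0$ and proves \eqref{s3}. \qed

\end{document}
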